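\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tF}{\overline{\mathbf{F}}}
\newcommand{\tG}{\overline{\mathbf{G}}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\op}{o_{\mathbf{P}}}
\newcommand{\Op}{O_{\mathbf{P}}}
\newcommand{\toP}{\overset{\mathbf{P}}{\rightarrow}}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the Gaussian approximation to the tail
product-limit process for truncated data}}
\end{center}
\begin{center}
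Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract}\medskip

\noindent The weighted Gaussian approximation of Benchaira, Meraghni and Necir
for randomly right-truncated heavy-tailed data is given a short proof, with the
same assumptions and the same range of weights. Truncation is handled by one
binomial inequality and one integration by parts. The only Gaussian limit
theorem used is the unweighted one for the uniform tail empirical process. The
argument also covers the Lynden-Bell estimator, with no further restriction on
the sample fraction.

\section{\textbf{Introduction}}\label{sec1}

\noindent Let $\mathbf{X}$ and $\mathbf{Y}$ be independent nonnegative random
variables (rv's) with continuous distribution functions (df's) $\bF$ and $\bG$.
Write $\overline{K}:=1-K$ for any df $K$, and suppose that $\tF$ and $\tG$ vary
regularly at infinity with negative indices $-1/\gamma_1$ and $-1/\gamma_2$.
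Under random right truncation, $N$ independent copies of
$(\mathbf{X},\mathbf{Y})$ are drawn and only those with
$\mathbf{X}\leq\mathbf{Y}$ are recorded. Their number $n$ is binomial with
parameters $N$ and $p:=\mathbf{P}(\mathbf{X}\leq\mathbf{Y})$. Given $n$, the
recorded pairs $(X_i,Y_i)$, $1\leq i\leq n$, are independent and identically
distributed (iid). The df $F$ of $X_i$ and the function
$C(z):=\mathbf{P}(X_i\leq z\leq Y_i)$ satisfy
\begin{equation}\label{model}
dF=p^{-1}\,\tG\,d\bF\quad\text{and}\quad C=p^{-1}\,\bF\,\tG .
\end{equation}
Hence $\bF=e^{-\Lambda}$ with $\Lambda(t):=\int_t^\infty dF/C$. Let $F_n$ be the
empirical df of the $X_i$ and
$C_n(z):=n^{-1}\sum_{i=1}^n\mathbf{1}(X_i\leq z\leq Y_i)$. The product-limit
estimator of $\bF$ \citep[see][]{W85} is
\[
\bF_n:=e^{-\Lambda_n},\quad\text{where}\quad
\Lambda_n(t):=\sum_{i:X_i>t}\frac{1}{nC_n(X_i)} .
\]
Denote by $X_{1:n}\leq\dots\leq X_{n:n}$ the ordered $X_i$, and let $k=k_n$ be
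integers, depending on $n$ only, such that
\begin{equation}\label{K}
1<k<n,\quad k\rightarrow\infty\quad\text{and}\quad k/n\rightarrow0
\quad\text{as }n\rightarrow\infty .
\end{equation}
The object of this paper is the tail product-limit process
\[
\mathbf{D}_n(x):=\sqrt{k}\left(
\frac{\tF_n(xX_{n-k:n})}{\tF_n(X_{n-k:n})}-x^{-1/\gamma_1}\right),\quad x>0 .
\]

\noindent The study of extremes in this model began with \cite{GS15}. The process
$\mathbf{D}_n$ is due to \cite{BMN}, who approximated it by a Gaussian process in
a weighted supremum norm. \cite{WW16} proved the asymptotic normality of a tail
index estimator with a deterministic threshold, without a functional limit
theorem. \cite{HNMB} carried the approximation over to the estimator of
\cite{LB71}, starting from the result of \cite{BMN} and adding a growth
condition on $k$. The original proof is the only one known to us. It splits
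$\mathbf{D}_n$ into four terms and subdivides the first of them several times.
The pieces are controlled by Potter's bounds, L\'evy's modulus of continuity,
weighted estimates for the tail empirical processes of both samples, and the
stochastic boundedness of $C/C_n$.\medskip

\noindent Our proof keeps the customary splitting of $\Lambda_n-\Lambda$ into a
linear statistic and a remainder \citep[see][]{SW08,BMN,WW16}, and treats each
part in one step. Given $X_i$, the count $nC_n(X_i)$ is a size-biased binomial
rv, and the size-biasing cancels the random denominator of the remainder. The
linear statistic is expressed through the single process
$(\overline{F}_n-\overline{F})/C$, whose approximation is unaffected when its
argument is multiplied by $1+\op(1)$. The random threshold and the departure
from exact Pareto tails are both perturbations of this kind, so neither needs a
decomposition of its own.\medskip

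\noindent Several ingredients are borrowed. \citet[Lemma 3.2]{SW08} bound a
similar remainder through its mean, after removing $C_n$ from the denominator
with a bound on $C/C_n$. \cite{BMN} also integrate by parts and, following
\cite{HJ11}, note that the tails are asymptotic to pure powers. The dyadic use
of Doob's inequality in Lemma \ref{LemW} is classical.\medskip

\noindent Section \ref{sec2} states the theorem and its Lynden-Bell version, and
Section \ref{sec3} recalls its consequence for the tail index. The proofs are in
Section \ref{sec4}. They rely on two short lemmas, neither involving truncation,
which are proved in the Appendix.

\section{\textbf{Main results}}\label{sec2}

\noindent For a df $K$ and $t>1$, put $\UU_K(t):=\inf\{z:K(z)\geq1-1/t\}$. We say
that $K$ satisfies the second-order condition with parameters
$(\gamma_0,\tau,A)$ if, for every $x>0$,
\begin{equation}\label{SO}
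\lim_{t\rightarrow\infty}\frac{\UU_K(tx)/\UU_K(t)-x^{\gamma_0}}{A(t)}
=x^{\gamma_0}\frac{x^{\tau}-1}{\tau},
\end{equation}
where $\gamma_0>0$, $\tau<0$, the function $A$ is eventually of constant sign,
and $|A|$ varies regularly with index $\tau$. Set
$\gamma:=\gamma_1\gamma_2/(\gamma_1+\gamma_2)$. The following is Theorem 2.1 of
\cite{BMN}.

\begin{theorem}\label{Thm}
Let $\bF$ and $\bG$ satisfy \eqref{SO} with parameters
$(\gamma_1,\tau_1,\A_{\bF})$ and $(\gamma_2,\tau_2,\A_{\bG})$, where
$\gamma_1<\gamma_2$. Put $\A_0(t):=\A_{\bF}\bigl(1/\tF(\UU_F(t))\bigr)$, and let
$k$ satisfy \eqref{K} and $\sqrt{k}\A_0(n/k)=O(1)$. Then the samples and a
standard Wiener process $\{\W(s);\,s\geq0\}$ can be defined on one probability
space so that, for all $0<\xi<1/2-\gamma/\gamma_2$ and $x_0>0$,
\[
\sup_{x\geq x_0}x^{(1/2-\xi)/\gamma-1/\gamma_2}
\left|\mathbf{D}_n(x)-\mathbf{\Gamma}(x;\W)
-x^{-1/\gamma_1}\frac{x^{\tau_1/\gamma_1}-1}{\gamma_1\tau_1}
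\sqrt{k}\A_0(n/k)\right|\toP0,
\]
where
\begin{align*}
\mathbf{\Gamma}(x;\W):={}&\frac{\gamma}{\gamma_1}x^{-1/\gamma_1}
\left\{x^{1/\gamma}\W(x^{-1/\gamma})-\W(1)\right\}\\
&+\frac{\gamma}{\gamma_1+\gamma_2}x^{-1/\gamma_1}\int_0^1s^{-\gamma/\gamma_2-1}
\left\{x^{1/\gamma}\W(x^{-1/\gamma}s)-\W(s)\right\}ds .
\end{align*}
\end{theorem}

\begin{remark}\label{Rem}
\emph{The process $\W$ is needed beyond $[0,1]$ as soon as $x_0<1$. The
probability space is that of a Skorokhod construction, as in \cite{EHL06}, from
which \cite{BMN} take their Wiener process. The proof below also gives the
result on the original space, with a Wiener process that depends on the sample
size. One of these two readings is necessary. Indeed, if all samples come from
one iid sequence, then $\mathbf{D}_n(2)$ minus its bias term is a symmetric
function of the first $N$ pairs. By the Hewitt--Savage law, it cannot converge
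in probability to the nondegenerate rv $\mathbf{\Gamma}(2;\W)$.}
\end{remark}

\begin{corollary}\label{CorLB}
Theorem \ref{Thm} remains true when $\bF_n$ is replaced by the Lynden-Bell
estimator $\bF_n^{\mathrm{LB}}(t):=\prod_{i:X_i>t}\{1-1/(nC_n(X_i))\}$.
\end{corollary}

\noindent In \citet[Theorem 2.2]{HNMB}, this is stated under the additional
condition $k^{1+\gamma_1/(2\gamma)}/n\rightarrow0$.

\section{\textbf{Tail index estimation}}\label{sec3}

\noindent \cite{BMN} estimate $\gamma_1$ by the Hill-type statistic
\[
\widehat{\gamma}_1:=\frac{1}{\tF_n(X_{n-k:n})}
\int_{(X_{n-k:n},\infty)}\log\frac{z}{X_{n-k:n}}\,d\bF_n(z).
\]
We recover their limit law, with the variance given by a single integral.

\begin{corollary}\label{CorHill}
Under the assumptions of Theorem \ref{Thm}, if
$\sqrt{k}\A_0(n/k)\rightarrow\lambda$, then
\[
\sqrt{k}(\widehat{\gamma}_1-\gamma_1)\overset{\mathcal{D}}{\rightarrow}
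\mathcal{N}\left(\frac{\lambda}{1-\tau_1},\sigma^2\right),\qquad
\sigma^2:=\gamma^2\,
\frac{(1+\gamma_1/\gamma_2)\bigl(1+(\gamma_1/\gamma_2)^2\bigr)}
{(1-\gamma_1/\gamma_2)^3}.
\]
\end{corollary}

\section{\textbf{Proofs}}\label{sec4}

\subsection{Proof of Theorem \ref{Thm}}

We work with an iid sample of nonrandom size $n\rightarrow\infty$. The case of a
binomial $n$ follows by conditioning and bounded convergence, since
$n\toP\infty$ as $N\rightarrow\infty$.

The rv's $U_i:=\overline{F}(X_i)$ are iid uniform on $(0,1)$. Put
\[
\alpha_n(s):=\sqrt{k}\left(\frac1k\sum_{i=1}^n\mathbf{1}(U_i<ks/n)-s\right),
\quad s\geq0 .
\]
The right-continuous version of $\alpha_n$ converges in distribution in
$D[0,\infty)$ to a standard Wiener process
\citep[see, e.g.,][Proposition 3.1 with $\eta=0$]{EHL06}. By Skorokhod's
representation, in the form that couples the underlying samples
\citep[Corollary 6.12]{K02}, we may assume that
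\begin{equation}\label{Donsker}
\sup_{0\leq s\leq M}|\alpha_n(s)-\W(s)|\toP0\quad\text{for every }M>0 .
\end{equation}
Alternatively, $\tG(Y_1)/\tG(X_1)$ is uniform and independent of
$X_1,\dots,X_n$. Used as the randomizing variable in the transfer theorem
\citep[Theorem 6.10]{K02}, it gives \eqref{Donsker} on the original space with
$\W=\W_n$. Nothing else about the coupling is used.

Fix $\xi$ and, without loss of generality, $x_0\leq1$. Set
\[
\beta:=\frac{\gamma}{\gamma_2},\qquad q:=\frac{\gamma}{\gamma_1}=1-\beta,\qquad
\eta:=\frac12-\xi,\qquad\nu:=\frac{\eta-\beta}{\gamma}.
\]
Then $\beta<\eta<1/2$, the weight in the theorem is $x^{\nu}$, and
$0<\nu<1/\gamma_1$. \emph{All $\op$ and $\Op$ terms are uniform in
$x\geq x_0$.} We also write
\[
T:=X_{n-k:n},\qquad a:=\UU_F(n/k),\qquad b:=\tF(a)/\sqrt{k}.
\]

By Lemma \ref{LemRV}, $\tF$ and $\tG$ are asymptotic to pure powers, so $\tG$ is
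asymptotic to a multiple of $\tF^{\,\gamma_1/\gamma_2}$. Since
$\int_z^\infty\tF^{\,\gamma_1/\gamma_2}d\bF=q\,\tF(z)^{1+\gamma_1/\gamma_2}$,
relation \eqref{model} gives, for some $c_1,c_2>0$ and as $z\rightarrow\infty$,
\begin{equation}\label{powers}
C(z)\sim c_1z^{-1/\gamma_2}\quad\text{and}\quad
\overline{F}(z)\sim q\,C(z)\tF(z)\sim c_2z^{-1/\gamma}.
\end{equation}
Note that $h(z)\sim cz^{\rho}$ implies $h(z)/h(z')\sim(z/z')^{\rho}$ as
$\min(z,z')\rightarrow\infty$, whatever the size of $z/z'$. This makes the
expansions below uniform. We have $\overline{F}(a)=k/n$, while
$\overline{F}(T)$ is the $(k+1)$th smallest $U_i$, with mean $(k+1)/(n+1)$ and
variance $O(k/n^2)$. Hence $\overline{F}(T)/\overline{F}(a)\toP1$, and
\eqref{powers} yields
\begin{equation}\label{scale}
T/a\toP1\quad\text{and}\quad nC(a)\sim\frac{k}{q\,\tF(a)} .
\end{equation}

Now write $\Lambda_n-\Lambda=L_n+R_n$, where
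\[
L_n(t):=\int_{(t,\infty)}\frac{d(F_n-F)}{C},\quad
R_n(t):=\sum_{i:X_i>t}\delta_i,\quad
\delta_i:=\frac{1}{nC_n(X_i)}-\frac{1}{nC(X_i)} .
\]

\medskip\noindent\textbf{Step 1: the remainder.}
Condition on $X_i=z$ and put $\mu:=nC(z)$. Then $nC_n(X_i)-1$ is binomial with
parameters $n-1$ and $C(z)$. Equivalently, if $S$ is binomial with parameters
$n$ and $C(z)$,
\begin{equation}\label{sizebias}
\mathbf{P}\bigl(nC_n(X_i)=j\mid X_i=z\bigr)=\frac{j}{\mu}\,\mathbf{P}(S=j),
\quad1\leq j\leq n .
\end{equation}
As $S$ has mean $\mu$ and variance at most $\mu$,
\begin{equation}\label{binom}
\E\bigl[|\delta_i|\mid X_i=z\bigr]
=\sum_{j=1}^n\frac{|\mu-j|}{\mu^2}\,\mathbf{P}(S=j)
\leq\frac{\E|S-\mu|}{\mu^2}\leq\mu^{-3/2}.
\end{equation}
On the event $\{T\geq a/2\}$, whose probability tends to one, $X_i>xT$ implies
$x<2X_i/a$. On this event, therefore,
\[
\sup_{x\geq x_0}x^{\nu}|R_n(xT)|\leq\sum_{i:X_i>ax_0/2}(2X_i/a)^{\nu}|\delta_i| .
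\]
By \eqref{binom}, the sum on the right has mean at most
\[
n\int_{ax_0/2}^\infty\frac{(2z/a)^{\nu}}{(nC(z))^{3/2}}\,dF(z)
=\frac{O(k)}{(nC(a))^{3/2}}
\int_0^{\overline{F}(ax_0/2)/\overline{F}(a)}u^{-\eta-\beta/2}\,du .
\]
Here we substituted $u=\overline{F}(z)/\overline{F}(a)$, for which
\eqref{powers} gives $z/a\sim u^{-\gamma}$ and $C(z)/C(a)\sim u^{\beta}$
uniformly. The last integral is bounded because $\eta+\beta/2<1$. By
\eqref{scale}, the factor before it is $O\bigl(b\,\tF(a)^{1/2}\bigr)=o(b)$.
Markov's inequality gives
\begin{equation}\label{R}
R_n(xT)/b=\op(x^{-\nu}).
\end{equation}

\medskip\noindent\textbf{Step 2: the linear statistic.}
Put
\[
\phi_n:=\frac{\overline{F}_n-\overline{F}}{C}\quad\text{and}\quad
V(x):=q\,x^{1/\gamma_2}\W(x^{-1/\gamma}).
\]
Almost surely, $X_i>z$ is equivalent to $U_i<\overline{F}(z)$ for all $i$ and
$z$, so
\[
\frac{\phi_n(z)}{b}=\frac{k}{nC(z)\tF(a)}\,
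\alpha_n\left(\frac{\overline{F}(z)}{\overline{F}(a)}\right).
\]
Suppose that $z=(1+\op(1))ax$. By \eqref{powers} and \eqref{scale}, the factor
before $\alpha_n$ is $(1+\op(1))qx^{1/\gamma_2}$ and the argument of $\alpha_n$
is $(1+\op(1))x^{-1/\gamma}$. Lemma \ref{LemW} with $s=x^{-1/\gamma}$ thus shows
that $V(x)=\Op(x^{-\nu})$ and that, for any nonnegative rv's
$\varepsilon_n\toP0$,
\begin{equation}\label{phi}
\sup_{z:\,|z/(ax)-1|\leq\varepsilon_n}\left|\phi_n(z)/b-V(x)\right|
=\op(x^{-\nu}).
\end{equation}

By \eqref{model}, $d(1/C)=(d\bG/\tG-d\bF/\bF)/C$ where $\bF>0$. Also,
$\phi_n(z)=O(z^{-1/\gamma_1})$ as $z\rightarrow\infty$, for fixed $n$. For large
$t$, integration by parts and the substitution $y=\tG(t)/\tG(z)$ therefore give
\begin{align}
L_n(t)&=\phi_n(t)+\int_t^\infty\phi_n\frac{d\bG}{\tG}
-\int_t^\infty\phi_n\frac{d\bF}{\bF}\nonumber\\
&=\phi_n(t)+\int_1^\infty\phi_n\Bigl(\UU_{\bG}\bigl(y/\tG(t)\bigr)\Bigr)
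\frac{dy}{y}-\int_t^\infty\phi_n\frac{d\bF}{\bF}.\label{parts}
\end{align}
Take $t=xT$. The last term is at most $\Lambda(x_0T)\sup_{x'\geq x}|\phi_n(x'T)|$
in absolute value. This is $b\,\op(x^{-\nu})$, by \eqref{phi} and because
$\Lambda(x_0T)\toP0$. In the middle term, Lemma \ref{LemRV} gives
\[
\UU_{\bG}\bigl(y/\tG(xT)\bigr)=(1+\op(1))\,axy^{\gamma_2},
\]
uniformly in $y\geq1$ as well. So \eqref{phi} applies to the first term of
\eqref{parts} and, with $xy^{\gamma_2}$ in place of $x$, to the middle one.
Since $\int_1^\infty y^{-\nu\gamma_2-1}dy<\infty$, we obtain
\begin{equation}\label{L}
L_n(xT)/b=Z(x)+\op(x^{-\nu}),\quad\text{where}\quad
Z(x):=V(x)+\int_1^\infty V(xy^{\gamma_2})\frac{dy}{y},
\end{equation}
and $Z(x)=\Op(x^{-\nu})$. With $y=s^{-\beta}$,
\begin{equation}\label{Z}
Z(x)=q\,x^{1/\gamma_2}\left\{\W(x^{-1/\gamma})
+\beta\int_0^1s^{-\beta-1}\W(x^{-1/\gamma}s)\,ds\right\}.
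\end{equation}
As $q\beta=\gamma/(\gamma_1+\gamma_2)$ and $1/\gamma=1/\gamma_1+1/\gamma_2$, this
shows that
\[
\mathbf{\Gamma}(x;\W)=Z(x)-x^{-1/\gamma_1}Z(1).
\]

\medskip\noindent\textbf{Step 3: the ratio.}
By \eqref{R} and \eqref{L}, $\Lambda_n(xT)$ is $\op(1)$, as is $\Lambda(xT)$.
The mean value theorem then gives
\begin{equation}\label{Zn}
\begin{split}
Z_n(x):=\frac{\tF_n(xT)-\tF(xT)}{b}
&=(1+\op(1))\frac{\Lambda_n(xT)-\Lambda(xT)}{b}\\
&=Z(x)+\op(x^{-\nu}).
\end{split}
\end{equation}
In particular, $\tF_n(T)/\tF(a)=\tF(T)/\tF(a)+Z_n(1)/\sqrt{k}\toP1$. With
$\rho_n(x):=\tF(xT)/\tF(T)$, we have the identity
\begin{equation}\label{ratio}
\mathbf{D}_n(x)=\frac{\tF(a)}{\tF_n(T)}\bigl\{Z_n(x)-\rho_n(x)Z_n(1)\bigr\}
+\sqrt{k}\bigl\{\rho_n(x)-x^{-1/\gamma_1}\bigr\}.
\end{equation}
Let $B$ be the function of Lemma \ref{LemRV} for $K=\bF$. Then
\[
x^{1/\gamma_1}\rho_n(x)=e^{B(xT)-B(T)}
=1+B(a)\bigl\{x^{\tau_1/\gamma_1}-1+\op(1)\bigr\},
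\]
and $B(a)\sim\A_0(n/k)/(\gamma_1\tau_1)=O(k^{-1/2})$. Since $\nu<1/\gamma_1$, the
first term of \eqref{ratio} equals $\mathbf{\Gamma}(x;\W)+\op(x^{-\nu})$ and the
second equals
\[
x^{-1/\gamma_1}\frac{x^{\tau_1/\gamma_1}-1}{\gamma_1\tau_1}\sqrt{k}\A_0(n/k)
+\op(x^{-\nu}).
\]
The theorem is proved.\hfill$\square$

\subsection{Proof of Corollary \ref{CorLB}}

For $0\leq u\leq1$, the numbers $e^{-u}$ and $1-u$ lie in $[0,1]$ and differ by
at most $u^2/2$. Hence
\[
|\bF_n(t)-\bF_n^{\mathrm{LB}}(t)|\leq\sum_{i:X_i>t}\delta_i',
\quad\text{where}\quad\delta_i':=\tfrac12(nC_n(X_i))^{-2}.
\]
By \eqref{sizebias} and the inequalities $1/j\leq2/(j+1)$ and
$\E[1/(S+1)]\leq1/\mu$,
\[
\E[\delta_i'\mid X_i=z]=\frac{1}{2\mu}\sum_{j=1}^n\frac{\mathbf{P}(S=j)}{j}
\leq\frac{\min(1,2/\mu)}{2\mu}\leq\mu^{-3/2}.
\]
This is the bound \eqref{binom}, so Step 1 applies to the $\delta_i'$. Thus
\eqref{Zn} holds for $\bF_n^{\mathrm{LB}}$, and the rest of Step 3 is
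unchanged.\hfill$\square$

\subsection{Proof of Corollary \ref{CorHill}}

Fubini's theorem gives
$\sqrt{k}(\widehat{\gamma}_1-\gamma_1)=\int_1^\infty\mathbf{D}_n(x)\,dx/x$. Since
$\nu>0$, the approximation in Theorem \ref{Thm} may be integrated against
$dx/x$. Its bias term contributes $\sqrt{k}\A_0(n/k)/(1-\tau_1)$. Integrating by
parts in \eqref{Z}, we get $Z(x)=q\int_0^{x^{-1/\gamma}}s^{-\beta}d\W(s)$, whence
\[
\int_1^\infty\mathbf{\Gamma}(x;\W)\frac{dx}{x}
=-\gamma\int_0^1(1+q\log s)\,s^{-\beta}\,d\W(s).
\]
This rv is centered normal with variance
\[
\gamma^2\int_0^1(1+q\log s)^2s^{-2\beta}ds
=\gamma^2\frac{\beta^2+q^2}{(1-2\beta)^3}=\sigma^2,
\]
as required.\hfill$\square$\bigskip

\noindent\textbf{Concluding notes}\medskip

\noindent The second-order condition on $\bG$ serves only to make $\tG$ and
$\UU_{\bG}$ asymptotic to pure powers. Theorem \ref{Thm} therefore holds when it
is replaced by $\tG(z)\sim cz^{-1/\gamma_2}$ for some $c>0$. The observed
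truncation times enter only through the remainder $R_n$. By Step 1, that term
is smaller than the fluctuations of $L_n$ by a factor
$O\bigl(\tF(a)^{1/2}\bigr)$, which explains why a single Wiener process, built
from the $X_i$, describes the limit.

\section{\textbf{Appendix}}

\noindent We use two textbook facts on regular variation. Let $A$ be eventually
of constant sign, with $|A|$ regularly varying of index $\tau<0$, and let
$t\rightarrow\infty$.
\begin{itemize}
\item[(a)] $A(tx)/A(t)\rightarrow x^{\tau}$ uniformly in $x\geq x_1$, for every
$x_1>0$ \citep[Theorem 1.5.2]{BGT87}.
\item[(b)] If $f$ is measurable and
$(f(tx)-f(t))/A(t)\rightarrow(x^{\tau}-1)/\tau$ for all $x>0$, then $f$ has a
finite limit $f(\infty)$, and $f(t)-f(\infty)\sim A(t)/\tau$
\citep[Theorem B.2.2]{dHF06}.
\end{itemize}

\begin{lemma}\label{LemRV}
Let the df $K$ satisfy \eqref{SO}. Then there is $c>0$ such that, at infinity,
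\[
\UU_K(t)\sim ct^{\gamma_0}\quad\text{and}\quad
\overline{K}(z)=(z/c)^{-1/\gamma_0}e^{B(z)},\quad\text{with}\quad
B(z)\sim\frac{A(1/\overline{K}(z))}{\gamma_0\tau}\rightarrow0 .
\]
Moreover, $B(zx)/B(z)\rightarrow x^{\tau/\gamma_0}$ uniformly in $x\geq x_1$, for
every $x_1>0$.
\end{lemma}

\begin{proof}
By \eqref{SO}, fact (b) applies to $f(t):=\log(t^{-\gamma_0}\UU_K(t))$. Thus
$\UU_K(t)=ct^{\gamma_0}e^{g(t)}$ with $g(t)\sim A(t)/\tau$. By (a), we also have
$g(t+)\sim A(t)/\tau$. For $t=1/\overline{K}(z)$, the inequalities
$\UU_K(t)\leq z\leq\UU_K(t+)$ read $g(t)\leq\gamma_0B(z)\leq g(t+)$, which gives
the equivalent of $B$. It follows that $|B|$ varies regularly with index
$\tau/\gamma_0$, and (a) applied to $B$ gives the last assertion.
\end{proof}

\begin{lemma}\label{LemW}
Assume \eqref{K} and \eqref{Donsker}. Let $0<\eta<1/2$ and $M>0$, and let
$\varepsilon_n\toP0$ be nonnegative rv's. Then
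$\sup_{0<s\leq M}s^{-\eta}|\W(s)|=\Op(1)$ and
\[
\sup_{0<s\leq M}\ \sup_{r:\,|r/s-1|\leq\varepsilon_n}
s^{-\eta}|\alpha_n(r)-\W(s)|\toP0 .
\]
\end{lemma}

\begin{proof}
On $[0,n/k)$, the process $\alpha_n(s)/(1-ks/n)$ is a centered martingale with
variance $s/(1-ks/n)$. By Doob's inequality,
$\E\sup_{s\leq t}\alpha_n^2(s)\leq8t$ for $t\leq n/(2k)$. Summing over the
intervals $(2^{-j-1}t,2^{-j}t]$, we get
\[
\E\sup_{0<s\leq t}s^{-2\eta}\alpha_n^2(s)
\leq8\sum_{j\geq0}(2^{-j-1}t)^{-2\eta}\,2^{-j}t=c_{\eta}t^{1-2\eta},
\]
with $c_\eta<\infty$. The same bound holds for $\W$ and every $t$, which proves
the first assertion. On $\{\varepsilon_n\leq1/2\}$, the part $s\leq t$ of the
double supremum is at most
\[
2\sup_{0<r\leq2t}r^{-\eta}|\alpha_n(r)|+\sup_{0<s\leq t}s^{-\eta}|\W(s)|,
\]
whose mean is $O(t^{1/2-\eta})$, uniformly in large $n$. For fixed $t$, the part
$t\leq s\leq M$ tends to zero in probability, by \eqref{Donsker} and the uniform
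continuity of $\W$ on $[0,2M]$. Let $n\rightarrow\infty$ and then
$t\downarrow0$.
\end{proof}

\end{document}
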